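# Tropical pseudo-moment cones: an exact description and a criterion for stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blekherman, Rincón, Sinn, Vinzant and Yu described the tropicalized pseudo-moment cones of certain sets defined by pure binomials, and asked whether these cones stabilize as the degree grows. We determine the tropicalization in every degree for a larger class of polynomial systems, which contains all full-dimensional pure binomial systems. In this class, stabilization holds for every compact set. For a set that is the closure of its positive points, stabilization holds if and only if every bounded monomial has a sum-of-squares certificate of boundedness. This condition can fail, so the algebraic form of their question has a negative answer. The polyhedral form has a positive answer for every rational cone, with a polynomial degree bound.

## 1. Introduction

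### Setting

Let ℕ = {0,1,…} and Δ_d = {α ∈ ℕⁿ : |α| ≤ d}. Given g_1,…,g_r ∈ ℝ[X_1,…,X_n], put

S = {X ∈ ℝⁿ_{≥0} : g_i(X) ≥ 0 for all i},  S⁺ = S ∩ ℝⁿ_{>0}.

As in [1], let P_d be the convex cone generated by the polynomials σX^J g^I of degree at most d. Here σ is a sum of squares, J ∈ {0,1}ⁿ, I ⊆ {1,…,r}, and g^I = ∏_{i∈I} g_i. Allowing only |I| ≤ 1 gives the truncated quadratic module Q_d. The union P = ⋃P_d is the preordering generated by the X_j and the g_i.

The *pseudo-moment cones* are the dual cones P_d^∨ ⊆ Q_d^∨ ⊆ ℝ_{≥0}^{Δ_d}, with coordinates ℓ_α = ℓ(X^α).

For a semialgebraic set Y ⊆ ℝ^N_{≥0}, the tropicalization trop(Y) is the logarithmic limit set. It consists of the limits of log_{t_k} y_k, where y_k ∈ Y ∩ ℝ^N_{>0} and t_k → ∞, and it is closed. For a finite nonempty A ⊂ ℕⁿ, we write π_A for restriction of functions to A.

For a cone C ⊆ ℝⁿ and a finite E ⊂ ℕⁿ, let 𝓜_{E,C} be the cone of functions H: E → ℝ such that

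- 2H(x) ≤ H(y) + H(z) whenever y + z = 2x, and
- H(x) ≤ H(y) whenever y − x ∈ C.

### Previous results

The best previous results I know are in [1], whose arXiv numbering I follow. They concern pure binomials g_i = X^{a_i} − X^{b_i} with S full-dimensional. Put C = trop(S)^∨, the cone generated by the a_i − b_i.

1. The main theorem on pseudo-moments, Theorem 5.7, states that trop(Q_d^∨) = 𝓜_{Δ_d,C}. It assumes that S is the closure of S⁺ and that the a_i − b_i generate the semigroup C ∩ ℤⁿ.
2. Lemma 5.9 compares Q_d with P_d after an increase in degree.
3. The cones π_A trop(Q_d^∨) are eventually constant in three cases: the orthant (Example 5.2), the cube (Theorem 5.11), and the case where trop(S)∖{0} lies in the open negative orthant (Proposition 5.16).

Stabilization is left open there even for toric cubes. Question 6.1 asks whether it always holds under the hypotheses of Theorem 5.7. Question 6.2, given as a restatement, asks whether π_A 𝓜_{E,C} stabilizes as E grows, for every rational polyhedral cone C. I know of no later progress on either question.

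### New results

Let B_i⁺ and B_i⁻ be the sets of exponents of the positive and the negative terms of g_i. Call the system **sign-separated** if every B_i⁺ is nonempty and some w ∈ ℝⁿ satisfies

w·a > w·b for all i, all a ∈ B_i⁺ and all b ∈ B_i⁻.

All g_i are then positive at t^w for large t, so S has interior.

A system of nonzero pure binomials is sign-separated exactly when S is full-dimensional: take for w the logarithm of a positive point at which all g_i > 0. The class also contains many sets that are not closed under Hadamard products, such as those defined by X_1 + X_2 − X_3 ≥ 0 or by 2 − ΣX_j² ≥ 0.

Let T_d be the set of functions H: Δ_d → ℝ satisfying:

- **(M)** 2H(x) ≤ H(y) + H(z) whenever y + z = 2x;
- **(G)** H(δ+b) ≤ max_{a∈B_i⁺} H(δ+a) for all i, all b ∈ B_i⁻, and all δ ∈ ℕⁿ with |δ| + deg g_i ≤ d.

**Theorem A.** For every sign-separated system and every d,

trop(P_d^∨) = trop(Q_d^∨) = T_d.

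**Theorem B.** For a sign-separated system, consider the following conditions.

- (a) For every monomial X^ρ that is bounded on S⁺, there is N ∈ ℝ with N − X^ρ ∈ P.
- (b) For every finite A ⊂ ℕⁿ, the sets π_A trop(Q_d^∨) are eventually constant.

Then (a) implies (b). If S is the closure of S⁺, then (a) and (b) are equivalent. If S is compact, then both hold.

In particular, stabilization holds for every pure binomial description of every full-dimensional toric cube.

**Theorem C.** For every rational polyhedral cone C ⊆ ℝⁿ there is an integer c ≥ 1 with the following property. If k ≥ 1, A ⊆ Δ_k and D = c·k^{3ⁿ}, then

π_A 𝓜_{E,C} = π_A 𝓜_{Δ_D,C} for every finite E with Δ_D ⊆ E ⊂ ℕⁿ.

Moreover, let S be full-dimensional, defined by pure binomials, and equal to the closure of S⁺. Then S has a pure binomial description for which trop(Q_d^∨) = 𝓜_{Δ_d,C} for all d, where C = trop(S)^∨. For this description, stabilization occurs by degree D.

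Theorem C answers Question 6.2 positively. In contrast, Example 3 satisfies all hypotheses of [1, Theorem 5.7] and never stabilizes. So Question 6.1 has a negative answer, and Theorem B says exactly which of its instances stabilize. The example also shows that [1, Theorem 5.7] needs a correction as stated. Theorem A gives the correct formula, and it needs neither the semigroup hypothesis, nor the closure hypothesis, nor the restriction to binomials.

I do not claim that the exponent 3ⁿ is optimal. The proof of Theorem B gives no degree bound.

## 2. The tropicalization in a fixed degree

The lifting below uses diagonal dominance, as in [2], [3] and [1, Lemma 2.10].

**Proof of Theorem A.** Clearly trop(P_d^∨) ⊆ trop(Q_d^∨).

Let ℓ ∈ Q_d^∨ have positive coordinates. If y + z = 2x in Δ_d, write y = J + 2γ and z = J + 2γ′ with J ∈ {0,1}ⁿ. Since ℓ is nonnegative on X^J(λX^γ + μX^{γ′})² for all real λ and μ, we get ℓ_x² ≤ ℓ_y ℓ_z.

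If |δ| + deg g_i ≤ d, then ℓ(X^δ g_i) ≥ 0. Hence ℓ_{δ+b} ≤ κ·max_{a∈B_i⁺} ℓ_{δ+a} for b ∈ B_i⁻, with κ depending only on g_i. Taking logarithmic limits gives trop(Q_d^∨) ⊆ T_d.

Conversely, let H ∈ T_d, and put H_0(α) = w·α + η‖α‖₂². For small η > 0 we have H_0(δ+a) > H_0(δ+b) for all δ, a, b occurring in (G). So for every ε > 0, the function H′ = H + εH_0 satisfies (G) strictly, and it satisfies (M) strictly when y ≠ z.

Put ℓ_α = t^{H′(α)}. We show that ℓ ∈ P_d^∨ for all large t. Letting ε → 0 then finishes the proof.

Fix I. For |δ| + deg g^I ≤ d, define

m(δ) = max { H′(δ + Σ_{i∈I} c_i) : c_i ∈ B_i⁺ ∪ B_i⁻ }.

Every maximizing choice has c_i ∈ B_i⁺ for all i. Otherwise the strict form of (G), applied with the shift δ + Σ_{j≠i} c_j, would give a larger value. Expanding g^I therefore gives

ℓ(X^δ g^I) = (κ_δ + o(1)) t^{m(δ)} with κ_δ > 0.

As a maximum of strictly midpoint convex functions, m is strictly midpoint convex. Consider the localizing matrix (ℓ(X^{J+γ+γ′} g^I))_{γ,γ′}. For large t its diagonal is positive, and after scaling the diagonal to 1 it tends to the identity matrix. So all the localizing matrices are positive definite for large t. ∎

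The next lemma is part of [4, Theorem 1.1]. I include the short proof.

**Lemma 1.** Let Y ⊆ ℝ^N_{>0} be semialgebraic and let v ∈ ℤ^N. If u·v ≤ 0 for all u ∈ trop(Y), then y^v is bounded on Y.

*Proof.* Otherwise, semialgebraic choice gives a semialgebraic map γ: (1,∞) → Y with γ(t)^v ≥ t. Each coordinate satisfies γ_i(t) ∼ c_i t^{u_i} with c_i > 0. Then u ∈ trop(Y) and u·v ≥ 1. ∎

**Lemma 2.** For a sign-separated system and ρ ∈ Δ_d, the following are equivalent:

1. N − X^ρ ∈ Q_d for some N;
2. N − X^ρ ∈ P_d for some N;
3. H(ρ) ≤ H(0) for all H ∈ T_d.

*Proof.* The implication (1)⇒(2) is trivial, and (2)⇒(3) follows from Theorem A.

Assume (3). By Theorem A and Lemma 1, there is N such that ℓ_ρ ≤ Nℓ_0 for all positive ℓ ∈ Q_d^∨. Such ℓ are dense in Q_d^∨, since we may add a small multiple of evaluation at a point of S⁺. So N − X^ρ lies in the closure of Q_d.

The cone Q_d is the image of a product of positive semidefinite cones under a linear map. The kernel of this map meets the product only in 0, because all X_j and g_i are positive on a nonempty open set. Hence Q_d is closed. ∎

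**Example 3 (no stabilization).** Let g_1 = X_2 − 1 and g_2 = X_2 − X_1X_2. Then S = [0,1] × [1,∞) is full-dimensional and is the closure of S⁺. The exponent differences (0,1) and (−1,0) generate C ∩ ℤ², where C = ℝ_{≤0} × ℝ_{≥0}. So all hypotheses of [1, Theorem 5.7] hold.

Let A = {(0,0), (1,0), (0,1)} and d ≥ 2. Condition (G) says that, within Δ_d,

H(i,j) ≤ H(i,j+1) and H(i+1,j+1) ≤ H(i,j+1) for i, j ≥ 0.

Hence H(d−1,0) ≤ H(d−1,1) ≤ H(0,1). Convexity along the first axis gives

(d−1)·H(1,0) ≤ (d−2)·H(0,0) + H(0,1) on T_d.  (1)

Define H_d(i,0) = i, and H_d(i,j) = (d−1)j for j ≥ 1. This function satisfies (G). It also satisfies (M), because it is a linear function plus a nonnegative function that is linear on the face j = 0 and zero elsewhere.

The values of H_d on A are (0, 1, d−1). They violate (1) with d+1 in place of d. By Theorem A,

π_A trop(Q_{d+1}^∨) ⊊ π_A trop(Q_d^∨) for every d ≥ 2.

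Also H_d(1,0) > H_d(0,0), so trop(Q_d^∨) ≠ 𝓜_{Δ_d,C}. The reason is that writing a vector of C as a sum of the a_i − b_i need not produce a chain of monomial multiples of the g_i.

## 3. Rule systems

The proof of Theorem B passes to quotients of ℕⁿ, so we work in an arbitrary commutative monoid M. We consider two kinds of *rules* for a function H: M → ℝ.

- A *midpoint rule* (x; y,z) has x = δ+u+v, y = δ+2u and z = δ+2v for some δ, u, v ∈ M. It requires 2H(x) ≤ H(y) + H(z). For M = ℕⁿ these are exactly the triples with y + z = 2x.
- A *max rule* (x; Y), with Y ⊆ M finite and nonempty, requires H(x) ≤ max_Y H.

We call x the *head* of the rule, and we call y, z or the elements of Y its *tails*. A rule is *inside* a set if its head and tails lie in that set. A *rule system* consists of all midpoint rules together with a translation-invariant family of max rules.

Fix a rule system, a finite nonempty set A, and a map ι: A → M. Let Γ be a finite set of rules and h ∈ ℝ^A. A *(Γ,h)-solution* is a function H: M → ℝ that satisfies Γ and the *boundary conditions* H(ι(a)) ≤ h(a). Put

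V_{Γ,h}(x) = sup{H(x) : H is a (Γ,h)-solution},  V_h(x) = inf_{Γ finite} V_{Γ,h}(x).

We write V_Γ(x) and V(x) for these quantities regarded as functions of h. An equality or inequality between them is thus asserted **for all h at once**.

We use the following elementary facts.

- The constant min h is a solution, so all values lie in [min h, +∞].
- V_{Γ,h} satisfies Γ and decreases as Γ grows. Hence V_h satisfies every rule and every boundary condition.
- Adding a constant to H preserves all rules. So the sets Ω_Γ = {V_{Γ,h} < ∞} and Ω = {V_h < ∞} = ⋃Ω_Γ do not depend on h. Each Ω_Γ is finite and contains ι(A).
- On the finitely many points that occur in Γ or ι(A), the solutions form a finite union of polyhedra that is closed under pointwise maximum. So there is a single solution that equals V_{Γ,h} on Ω_Γ and is as large as we please at the other points that occur.

The last fact has the following consequence.

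**(★)** Suppose that A ⊆ M, that ι is the inclusion, and that V_Γ = V on A. If h extends to a function satisfying Γ, then for every finite Γ′ it extends to a function satisfying Γ′.

Indeed, on A we have h = V_{Γ,h} = V_h ≤ V_{Γ′,h} ≤ h.

The next lemma is a version of the existence of optimal stationary strategies in simple stochastic games (cf. [5]). We regard a boundary condition as a constraint with head ι(a) and no tails.

**Lemma 4 (certificates).** Given Γ and h, there are an enumeration x_1,…,x_N of Ω_Γ and constraints R_1,…,R_N, each a rule of Γ or a boundary condition, such that:

1. R_k has head x_k and lies inside Ω_Γ.
2. If R_k is a max rule, all its tails precede x_k. If R_k is a midpoint rule, at least one tail precedes x_k.
3. Every W: Ω_Γ → ℝ that satisfies R_1,…,R_N has W ≤ V_{Γ,h}.

*Proof.* Choose a solution H that equals V_{Γ,h} on Ω_Γ. Take it so large at the other points that every constraint with head in Ω_Γ that is tight for H lies inside Ω_Γ.

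Suppose x_1,…,x_{k−1} have been chosen. Let U be the set of remaining points of Ω_Γ, and let U_0 be the set of minimizers of H on U. For every ε > 0, the function H + ε·1_{U_0} exceeds V_{Γ,h} somewhere, so it is not a solution. Hence some constraint R_k is violated for arbitrarily small ε. This constraint is tight for H, and its head x_k lies in U_0. This gives (1).

Suppose R_k is a max rule. Every tail y has H(y) ≤ H(x_k), so a tail in U would lie in U_0. The perturbed function would then satisfy R_k. So no tail lies in U.

Suppose R_k is a midpoint rule with both tails in U. Tightness forces both into U_0, and again the perturbed function would satisfy R_k. This proves (2).

For (3), suppose μ = max(W − H) > 0, and let x_k be the first point at which this maximum is attained. Since R_k is tight for H, it is not a boundary condition. By tightness and (2), the rule R_k gives W(x_k) − H(x_k) < μ, a contradiction. ∎

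**Corollary 5.** Let Z ⊆ Ω. Let W: Ω → ℝ satisfy W ≥ V_h, with equality outside Z. If W satisfies the boundary conditions and all rules inside Ω with head in Z, then W = V_h.

*Proof.* W also satisfies the rules inside Ω whose head is outside Z, because V_h satisfies them, W = V_h at the head, and W ≥ V_h at the tails. By Lemma 4, W ≤ V_{Γ,h} on Ω_Γ for every finite Γ. Hence W ≤ V_h. ∎

## 4. A finiteness theorem

Call ρ ∈ M *decreasing* if (x+ρ; {x}) is a rule for every x. Call x ∈ Ω *settled* if V_Γ(x) = V(x) for some finite Γ.

**Theorem 6.** Let ρ_1,…,ρ_m be decreasing. Suppose that

Ω ⊆ Π := F + ℕρ_1 + … + ℕρ_m

for a finite set F. Then every point of Ω is settled, and only finitely many distinct functions V(x) occur for x ∈ Ω.

The proof sends one decreasing direction at a time to infinity, in the spirit of Rackoff's induction for vector addition systems [6].

Let ρ be decreasing. Let M̄ be the quotient monoid in which x and y are identified when x + kρ = y + lρ for some k, l ∈ ℕ. The images of the rules form a rule system on M̄. We use the boundary map induced by ι, and we mark all objects on M̄ with a bar.

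**Lemma 7 (lifting).** Let x ∈ M.

1. V̄(x̄) ≤ V(x).
2. Let Γ̄ be a finite set of rules on M̄ with x̄ ∈ Ω̄_Γ̄. Then there are t ∈ ℕ and a finite Γ such that V_Γ(x + tρ) ≤ V̄_Γ̄(x̄).

*Proof.* (1) A solution for the image of a finite set Γ pulls back to a solution for Γ.

(2) Write y ≽ z if y ∈ z + ℕρ. In that case H(y) ≤ H(z) follows from finitely many rules.

Choose a set-theoretic section s: M̄ → M, and a lift to M of each rule of Γ̄. Choose an even integer c > 0 such that

p + cρ ≽ s(p̄) and s(p̄) + cρ ≽ p

for every point p of the lifted rules and every p ∈ ι(A) ∪ {x}. Let N = |Ω̄_Γ̄|, and put t_k = 4c(2^N − 2^{N−k}) for 1 ≤ k ≤ N. Then t_1 ≥ 4c, and for k ≥ 2,

t_k ≥ t_{k−1} + 4c,  2t_k = t_{k−1} + t_N + 4c.  (2)

Fix h. Take a certificate ξ_1,…,ξ_N; R_1,…,R_N for (Γ̄,h) from Lemma 4. For H: M → ℝ put

W(ξ_k) = H(s(ξ_k) + t_k ρ).

We show that W satisfies each R_k, provided that H satisfies its boundary conditions and finitely many rules.

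*Boundary condition for a ∈ A.* Here s(ξ_k) + t_k ρ ≽ ι(a), so W(ξ_k) ≤ h(a).

*Max rule with lift (p; Y).* Each y ∈ Y has ȳ = ξ_i for some i < k. By (2),

s(ξ_k) + t_k ρ ≽ p + (t_k − c)ρ and y + (t_k − c)ρ ≽ s(ξ_i) + t_i ρ.

So R_k follows from the translate of (p; Y) by (t_k − c)ρ.

*Midpoint rule with lift (p; y,z).* Let ȳ = ξ_i and z̄ = ξ_j, so that min(i,j) < k. Put α = (t_i + c)/2 and β = (t_j + c)/2. Then

(p + (α+β)ρ; y + 2αρ, z + 2βρ)

is a midpoint rule. Its tails satisfy y + 2αρ ≽ s(ξ_i) + t_i ρ and z + 2βρ ≽ s(ξ_j) + t_j ρ. By (2) we have t_k − c ≥ α + β, so s(ξ_k) + t_k ρ ≽ p + (α+β)ρ. This gives R_k.

Put t = t_N + c. If x̄ = ξ_k, then x + tρ ≽ s(ξ_k) + t_k ρ. By Lemma 4(3),

H(x + tρ) ≤ W(x̄) ≤ V̄_{Γ̄,h}(x̄).

The rules used depend on h only through the enumeration and the choice of constraints. There are finitely many possibilities for these. Let Γ contain the rules needed for all of them. ∎

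**Proof of Theorem 6.** We use induction on m.

*Step 1: all but finitely many points of Ω are settled, and V takes finitely many values.* If m = 0, then Ω is finite, and we put Z = Ω.

Let m > 0. Fix j, and form M̄ using ρ = ρ_j. By Lemma 7(2), Ω̄ lies in the image of Ω, hence in F̄ + Σ_{i≠j} ℕρ̄_i. So the induction hypothesis applies to M̄.

For each of the finitely many values φ of V̄ on Ω̄, put

N_t = {x ∈ Π : V_Γ(x + tρ) ≤ φ for some finite Γ}.

Since the ρ_i are decreasing, N_t ⊆ N_{t+1}, and each N_t is closed under adding any ρ_i. Pull these sets back to F × ℕ^m. By Dickson's lemma, an ascending chain of upward-closed subsets of ℕ^m is eventually constant. Choose K such that N_t = N_K for all t ≥ K, simultaneously for all j and φ.

Let x ∈ Π with x + Kρ ∈ Ω. By Lemma 7(1), x̄ ∈ Ω̄. Take φ = V̄(x̄). Since x̄ is settled, Lemma 7(2) puts x in some N_t, and hence in N_K. So for some finite Γ,

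V_Γ(x + Kρ) ≤ V̄(x̄) ≤ V(x + Kρ).

Thus x + Kρ is settled, and its value is one of the finitely many φ. The remaining set

Z = Ω ∖ ⋃_j (Π + Kρ_j)

is finite. So V takes finitely many values on Ω.

*Step 2: the points of Z are settled.* Define the *type* of y ∈ Ω to be y itself if y ∈ Z, and the function V(y) otherwise. There are finitely many types.

Classify the rules inside Ω with head in Z by their kind, their head, and the types of their tails. For a max rule we record the set of types, and for a midpoint rule the pair. There are finitely many classes. Let Γ consist of one representative of each class, together with finite sets of rules that settle all tails of the representatives lying outside Z.

Let H be any (Γ,h)-solution. Put W = max(H, V_h) on Z and W = V_h on Ω∖Z. Then W satisfies the boundary conditions.

At a tail of a representative outside Z we have H ≤ V_{Γ,h} = V_h. So W agrees with max(H, V_h) at all points of the representatives, and therefore satisfies them. Since W(y) depends only on the type of y, W satisfies all rules inside Ω with head in Z.

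By Corollary 5, W = V_h, so H ≤ V_h on Z. Hence V_Γ = V on Z. ∎

## 5. Proof of Theorem B

We need a standard consequence of Gordan's lemma, which says that the lattice points of a rational polyhedral cone form a finitely generated monoid.

**Lemma 8.** For each integer matrix B with N columns there is a constant c_B with the following property. Let β be an integer vector, and let x ∈ ℕ^N satisfy Bx ≥ β. Then x = f + ρ, where f, ρ ∈ ℕ^N, Bf ≥ β, Bρ ≥ 0, and |f| ≤ c_B‖β‖₁.

*Proof.* For each closed orthant O, the integer pairs (x,β) with x ≥ 0, Bx ≥ β and β ∈ O form a finitely generated monoid. Write (x,β) as a sum of generators. At most ‖β‖₁ summands have nonzero second component. Let f be the sum of their first components. ∎

### (a) implies (b)

Let U be the set of u ∈ ℝⁿ such that u·b ≤ max_{a∈B_i⁺} u·a for all i and all b ∈ B_i⁻. It contains trop(S), and it is a finite union of rational polyhedral cones. Let u_1,…,u_q list integer generators of all these cones. Let ρ_1,…,ρ_m generate the monoid

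{ρ ∈ ℕⁿ : u_l·ρ ≤ 0 for all l}.

By Lemma 1, each X^{ρ_j} is bounded on S⁺. By (a) and Lemma 2, there is d_0 such that H(ρ_j) ≤ H(0) on T_{d_0} for all j. If H ∈ T_d and d ≥ d_0 + |δ|, then H(δ + ·) restricts to an element of T_{d_0}. Hence H(δ + ρ_j) ≤ H(δ).

Consider the rule system on ℕⁿ whose max rules are

(δ + b; δ + B_i⁺) for b ∈ B_i⁻, and (δ + ρ_j; {δ}),

for all δ ∈ ℕⁿ. Each rule holds on T_d for all sufficiently large d.

Fix A, and let ι be the inclusion. For λ ≥ 0, the affine function

x ↦ min h + λ(u_l·x − max_{a∈A} u_l·a)

satisfies all rules and all boundary conditions. Letting λ → ∞ gives

Ω ⊆ {x ∈ ℕⁿ : u_l·x ≤ max_{a∈A} u_l·a for all l}.

By Lemma 8, this set is contained in F + Σℕρ_j for a finite set F. Theorem 6 now gives a finite Γ with V_Γ = V on A.

Choose D such that A ⊆ Δ_D, every rule of Γ is inside Δ_D, and Γ holds on T_D. By (★), π_A T_D ⊆ π_A T_d for every d ≥ D. The reverse inclusion is clear. By Theorem A, this is (b).

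### Compact sets

Schmüdgen's theorem [7] says that if S is compact, then every polynomial that is strictly positive on S lies in P. So (a) holds.

### (b) implies (a) when S is the closure of S⁺

The argument adapts the use of the Positivstellensatz to bound high moments in [7].

Let X^ρ be bounded on S⁺, hence on S. Choose ε > 0 such that f = εX^ρ < 1 on S. The Krivine–Stengle Positivstellensatz [8, Chapter 2], applied to the strictly positive polynomial 1 − f, gives p, q ∈ P with p(1 − f) = 1 + q.

Multiply this identity by s_k = 1 + f + … + f^k. For every k ≥ 1 we obtain

p − f^k = p·f^{k+1} + s_{k−1} + q·s_k ∈ P.

By Theorem A, H(kρ) ≤ max_{supp p} H on T_d for all large d. Convexity along 0, ρ, …, kρ then gives

H(ρ) ≤ (1 − 1/k)·H(0) + (1/k)·max_{supp p} H.  (3)

This inequality involves only the points of A = supp p ∪ {0, ρ}, a set that does not depend on k. If π_A T_d is constant for d ≥ D, then (3) holds on T_D for every k. Hence H(ρ) ≤ H(0) on T_D, and Lemma 2 gives (a). ∎

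## 6. Proof of Theorem C

Write C = {v : Lv ≤ 0} for an integer matrix L. Use the rule system on ℕⁿ whose max rules are (x; {y}) for Lx ≥ Ly. Then 𝓜_{E,C} is defined by the rules inside E.

Let V_D denote V_Γ, where Γ is the set of all rules inside Δ_D. Note that V(x) depends only on Lx. All implied constants below depend only on L.

**Proposition 9.** Suppose rank L ≤ e and A ⊆ Δ_k with k ≥ 1. Then there is D = O(k^{3^e}), with D ≥ k, such that:

(∗) For every x ∈ Ω there is x′ ∈ Δ_D with Lx ≥ Lx′ and V_D(x′) = V(x).

Property (∗) persists when D increases, because V(x) ≤ V(x′) ≤ V_D(x′).

*Proof.* We use induction on e. If L has rank 0, then V_h = min h everywhere, and D = k works.

Let e > 0. Put β_i = min_{a∈A} (La)_i and Π = {x ∈ ℕⁿ : Lx ≥ β}. The solutions x ↦ min h + λ(β_i − (Lx)_i), for λ ≥ 0, show that Ω ⊆ Π.

Let ρ_1,…,ρ_m generate {ρ ∈ ℕⁿ : Lρ ≥ 0}. Call ρ_j *active* if Lρ_j ≠ 0. For an active ρ_j, the rows of L that vanish on ρ_j form a matrix of smaller rank. By induction, a single D′ = O(k^{3^{e−1}}) with D′ ≥ k works for all these matrices. Choose a positive integer Y = O(D′) such that ‖Lx‖_∞ ≤ Y on Δ_{D′}.

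In Steps 1 and 2 we fix an active generator ρ. We write L′ for the corresponding submatrix, and V′ for its value functions.

*Step 1: lifting.* Every row of L outside L′ takes a value at least 1 on ρ. So for x, y ∈ Δ_{D′},

L′x ≥ L′y and t ≥ t′ + 2Y imply L(x + tρ) ≥ L(y + t′ρ).  (4)

For x ∈ Δ_{D′}, define the even integer

τ(x) = 4Y·( 1 + Σ_i [ 4Y² − (Y − (L′x)_i)² ] ) ≥ 4Y.

Each summand is an increasing concave quadratic function of (L′x)_i ∈ [−Y,Y]. Therefore:

- τ(x) ≥ τ(y) + 4Y if L′x ≥ L′y and L′x ≠ L′y;
- τ(x) ≥ (τ(y) + τ(z))/2 + 4Y if y + z = 2x and L′y ≠ L′z.

Choose integers T ≥ max τ + 2Y and D_1 ≥ D′ + T|ρ|. We may take both of size O(Y³), and the same for all active generators. Choose s(x) ∈ Δ_{D′}, depending only on L′x, with L′s(x) = L′x.

Let H satisfy the boundary conditions and the L-rules inside Δ_{D_1}. Put

W(x) = H(s(x) + τ(x)ρ) for x ∈ Δ_{D′}.

This depends only on L′x. By (4), W(a) ≤ H(a) ≤ h(a) for a ∈ A. By (4) and the first property of τ, W satisfies the max rules of L′.

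Now let y + z = 2x in Δ_{D′}. If L′y = L′z, then W(x) = W(y) = W(z). Otherwise put

y* = y + (τ(y) + 2Y)ρ,  z* = z + (τ(z) + 2Y)ρ.

Their midpoint x* is a lattice point. By (4) and the second property of τ,

2W(x) ≤ 2H(x*) ≤ H(y*) + H(z*) ≤ W(y) + W(z).

So W is a solution for the L′-rules inside Δ_{D′}. By (4) we also have H(x + Tρ) ≤ W(x). Hence

V_{D_1}(x + Tρ) ≤ V′_{D′}(x) for all x ∈ Δ_{D′}.  (5)

*Step 2: distant points.* Put K = T + 2Y, and let x ∈ Ω ∩ (Π + Kρ). Every L-rule is an L′-rule, so V′(x) ≤ V(x) < ∞. By induction there is y ∈ Δ_{D′} with L′x ≥ L′y and V′_{D′}(y) = V′(x).

Put x′ = y + Tρ ∈ Δ_{D_1}. For each row i outside L′,

(Lx)_i ≥ −Y + K(Lρ)_i ≥ Y + T(Lρ)_i ≥ (Lx′)_i.

Thus Lx ≥ Lx′. By (5),

V(x) ≤ V(x′) ≤ V_{D_1}(x′) ≤ V′(x) ≤ V(x).

So (∗) holds at x with degree D_1.

*Step 3: the remaining points.* By Lemma 8, each x ∈ Ω can be written as f + Σ n_j ρ_j with f ∈ Π and |f| = O(k). If n_j ≥ K for some active ρ_j, then Step 2 applies to x. Otherwise ‖Lx‖_∞ ≤ K_1, for a fixed K_1 = O(Y³). Put

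Z = {x ∈ Ω : ‖Lx‖_∞ ≤ K_1}.

Step 2 applies to every point of Ω∖Z.

Consider a rule inside Ω with head x ∈ Z. Each tail y satisfies β ≤ Ly ≤ Lx for a max rule, and β ≤ Ly ≤ 2Lx − β for a midpoint rule. So the L-values of all its points are O(Y³).

By Lemma 8, there is D = O(Y³), with D ≥ D_1, such that:

- every x ∈ Z has a copy x° ∈ Δ_D with Lx° = Lx;
- every rule inside Ω with head in Z has a copy inside Δ_D with the same L-values.

For midpoint rules, apply Lemma 8 to triples (x,y,z) ∈ ℕ^{3n} with y + z = 2x and with Ly and Lz prescribed, writing each equation as two inequalities. All copies lie in Ω, since V depends only on L-values.

Let H satisfy the boundary conditions and the rules inside Δ_D. On Δ_D, the value H(x) depends only on Lx. Define

W(x) = max(H(x°), V_h(x)) for x ∈ Z,  W = V_h on Ω∖Z.

Then W(x) depends only on Lx.

For x ∈ Δ_D ∩ (Ω∖Z), the point x′ of Step 2 gives H(x) ≤ H(x′) ≤ V_h(x). Thus W = max(H, V_h) on Δ_D ∩ Ω. It follows that W satisfies the boundary conditions and all the copied rules. Hence it satisfies every rule inside Ω with head in Z.

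By Corollary 5, W = V_h. So H(x°) ≤ V_h(x) for all x ∈ Z, and therefore V_D(x°) = V(x). This proves (∗), with D = O(Y³) = O(k^{3^e}). ∎

For a ∈ A, property (∗) gives V_D(a) ≤ V_D(a′) = V(a). So V_D = V on A. Since rank L ≤ n, the first assertion of Theorem C follows from (★).

For the second assertion, let C be the cone generated by the a_i − b_i. Let G be the union, over all closed orthants O, of the minimal generating sets of the monoids C ∩ O ∩ ℤⁿ. For v ∈ G, put g_v = X^{v⁺} − X^{v⁻}, where v^± are the positive and negative parts of v. This system is sign-separated, because w is positive on C∖{0}.

Let x, y ∈ Δ_d with y − x ∈ C. Write y − x as a sum of elements of G from a single orthant. Starting at x, first add the summands with negative coordinate sum, and then the others.

Every intermediate point lies coordinatewise between x and y, and has degree at most max(|x|,|y|). So it lies in Δ_d. Each step has the form δ + v⁻ → δ + v⁺ with δ ∈ ℕⁿ and |δ| + deg g_v ≤ d. Hence (G) implies H(x) ≤ H(y), and T_d = 𝓜_{Δ_d,C} for this system.

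The same chains write each original g_i as a sum of monomial multiples of the g_v. Conversely, each g_v is nonnegative on S⁺, hence on its closure S. So the g_v define S, and Theorem A completes the proof. ∎

## 7. An application

For the unit square, [1] shows that the Motzkin moment inequality fails tropically by a margin that does not depend on the degree. Theorem C extends this to all sign-separated systems in the plane, including those that do not stabilize.

**Corollary 10.** Let n = 2 and A = {(0,0), (1,2), (2,1), (1,1)}. For every sign-separated system there is a single h that lies in π_A trop(P_d^∨) for all d ≥ 3 and satisfies

3h(1,1) > h(0,0) + h(1,2) + h(2,1).

*Proof.* Let C be generated by all differences a − b with a ∈ B_i⁺ and b ∈ B_i⁻. Then 𝓜_{Δ_d,C} ⊆ T_d, and w is positive on C∖{0}. Take D from Theorem C.

The set A contains all lattice points of its convex hull and has no nontrivial midpoint relation. By [1, Proposition 3.7], a midpoint convex function on such a set extends to a midpoint convex function on any finite lattice superset. Let H be such an extension to Δ_D of the indicator function of (1,1).

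For large λ, the function x ↦ H(x) + λw·x lies in 𝓜_{Δ_D,C}. Its restriction h to A satisfies the displayed inequality, since the linear part cancels. By Theorems A and C, h lies in π_A trop(P_d^∨) for every d ≥ 3. ∎
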